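\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Triangulations of Monotone Families and a Two-Sided \L ojasiewicz Inequality\footnote{AMS subject classifications 14P10, 14P25, 32B25, 03C64. Keywords: monotone family, definable triangulation, \L ojasiewicz inequality, lex-monotone Boolean function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact definable set of any dimension can be triangulated so that, on each blown-up $m$-simplex, a given monotone family is equivalent to one of $2^m+1$ models. This is the list which Basu, Gabrielov, and Vorobjov conjectured, and established in dimension two. We also show that, from dimension three on, the blow-up cannot be dispensed with.
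\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an o-minimal expansion of the real field, for instance the semialgebraic or the globally subanalytic sets, and let $K$ be a compact definable set. A {\bf monotone family} in $K$ is a definable family of compact subsets $S_\delta$ which increase as $\delta$ decreases to $0$. Equivalently, for small $\delta$ one has $S_\delta=\{f\geq\delta\}$, where $f\geq 0$ is a bounded, upper semi-continuous, definable function (see Section 4 of \cite{BGV}).

When $f$ is continuous, the family is well understood, because $f$ can be triangulated \cite{coste}. In general, however, $f$ has blow-ups, as $x/(x+y)$ does at the corner of a quadrant, and no triangulation makes it simplicial. Such families arise when one approximates a definable set by compact ones \cite{GV}. So one asks: {\bf can $K$ be triangulated so that, on each simplex, the family is one of a finite list of models?}

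\medskip

Basu, Gabrielov, and Vorobjov \cite{BGV} conjectured that it can, and that the models on an $m$-simplex correspond to the $2^m+1$ Boolean functions on $\{0,1\}^m$ which are monotone for the lexicographic order. Their conjecture asks that the intersection of $S_\delta$ with each open simplex be a topologically regular cell, and that it be topologically equivalent to a model. They proved this when $\dim K\leq 2$.

The closest results that we know in higher dimensions are Hironaka's rectilinearization of subanalytic sets \cite{hironaka}, and Valette's Lipschitz triangulation \cite{valette}, which compares semialgebraic functions with expressions in the distances to the faces. The first does not give a triangulation, and the second does not give a finite list.

\medskip

In this paper, we obtain the conjectured list in all dimensions and in all o-minimal structures over $\R$. Two definitions are needed for the statement.

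Let $I=[0,1]$. A finite simplicial complex $T$ is {\bf ordered} if the vertices of each simplex are linearly ordered, compatibly with passing to faces. An {\bf ordered triangulation} of $K$ is a definable homeomorphism $\Phi:|T|\to K$, with $T$ ordered.

\begin{defn}
Let $\sigma$ be a closed simplex with vertices $v_0<\dots<v_m$, and let $s_j$ be the sum of the barycentric coordinates of $v_j,\dots,v_m$. The {\bf blow-up} of $\sigma$ is the map $\beta=\beta_\sigma:I^m\to\sigma$ given by $s_j=y_1\cdots y_j$.
\end{defn}

This map identifies the open cube with the open simplex $\sigma^\circ$.

\begin{defn}
The {\bf model functions} on $I^0$ are the constants $0$ and $1$. The model functions on $I^m$ are
$$\min\big(y_1,\psi(y_2,\dots,y_m)\big)\quad\text{and}\quad\max\big(y_1,\psi(y_2,\dots,y_m)\big),$$
where $\psi$ is a model function on $I^{m-1}$. The {\bf model family} of a model function $\varphi$ is $V_\delta=\beta\{y\in(0,1)^m\mid\varphi(y)\geq\delta\}$.
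\end{defn}

The restrictions of the model functions to $\{0,1\}^m$ are the characteristic functions of the $2^m+1$ final segments of the lexicographic order. Thus our models are indexed as in \cite{BGV}, although we use representatives suited to the cube in place of the piecewise linear ones used there.

\medskip

\noindent{\bf Main Result}. {\it Let $f\geq 0$ be a bounded definable function on $K$. There is an ordered triangulation $\Phi:|T|\to K$ with the following property. For each $m$-simplex $\sigma$, put $S^\sigma_\delta=\{x\in\sigma^\circ\mid f(\Phi(x))\geq\delta\}$. Then there is a model function $\varphi$, with model family $V_\delta$, such that:
\begin{enumerate}
\item $f\circ\Phi\circ\beta$ extends from $(0,1]^m$ to a continuous function $\hat f$ on $I^m$, which has the same zeros as $\varphi$;
\item there is a face-preserving definable homeomorphism $h$ of $\sigma$, independent of $\delta$, such that $h(S^\sigma_\delta)\subseteq V_\delta$ and $h(V_\delta)\subseteq S^\sigma_\delta$ for all small $\delta>0$;
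\item for each small $\delta>0$, there is a face-preserving homeomorphism of $I^m$ which carries $\{\hat f\geq\delta\}$ onto $\{\varphi\geq\delta\}$. In particular, $(\sigma^\circ,S^\sigma_\delta)$ is homeomorphic to $(\sigma^\circ,V_\delta)$.
\end{enumerate}}

One triangulation can be made to serve for finitely many functions; see Theorem \ref{thm:main}.

Let us be precise about how this compares with the conjecture. One might want the homeomorphism in Item 3 to be a homeomorphism of the closed simplex, rather than of its blow-up. In that form the statement is false as soon as $\dim K\geq3$, by Example \ref{exm:counter}. As for regularity of the cells, we obtain it in the cube, but we do not prove it in the simplex; see Section \ref{sec:comments}.

\medskip

We use freely the basic results of o-minimal geometry in \cite{dries} and \cite{coste}: cell decomposition, definable choice, curve selection, triangulation of sets, and the definable Tietze theorem.

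\section{Blown-up Simplices}\label{sec:cubes}

Here we collect the elementary properties of the blow-up. We put $s_0=1$, $s_{m+1}=0$, and $y_{m+1}=0$, and we write $\sigma_j$ for the face $[v_0,\dots,v_j]$.

On the set $\{y_{j+1}=0\}$, the map $\beta_\sigma$ is $\beta_{\sigma_j}(y_1,\dots,y_j)$. Two points of $I^m$ have the same image if and only if they agree up to and including their first zero coordinate. For $i<m$, the restriction of $\beta_\sigma$ to $\{y_{i+1}=1\}$ is, in the remaining coordinates, the blow-up of the facet which omits $v_i$.

For $J\subseteq\{1,\dots,m\}$, let $Q_J$ be the set of $y\in I^m$ whose zero coordinates are exactly those indexed by $J$.

\begin{defn}
A continuous function $g\geq0$ on $I^m$ is {\bf tidy} if its zero set is a union of sets $Q_J$.

Let $Y$ be a compact definable set, with a finite partition $\PP$ into definable {\bf pieces}. A definable map $F:|T|\to Y$ is {\bf resolved} on an $m$-simplex $\sigma$ if the restriction of $F\circ\beta_\sigma$ to $(0,1]^m$ extends to a continuous map $F_\sigma:I^m\to Y$ which sends each $Q_J$ into a single piece. A triangulation $\Phi$ {\bf resolves} a map $F:K\to Y$ if $F\circ\Phi$ is resolved on every simplex.
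\end{defn}

The zero set of a tidy function is closed, and so it is a union of faces of the form $\{y_j=0\text{ for all }j\in J\}$. A map between cubes whose components are tidy sends each $Q_J$ into a single $Q_{J'}$.

We order the barycentric subdivision of a complex of convex polytopes by increasing dimension of the polytopes.

\begin{lem}\label{lem:bary}
Let $\tau$ be a $k$-simplex of such a subdivision, whose last vertex is the barycenter of the polytope $P$. Then $\beta_\tau$ maps $(0,1]^k$ into the relative interior of $P$. If $A$ and $A'$ are affine functions with $0<A\leq A'$ on this interior, then $(A/A')\circ\beta_\tau$ extends to a tidy function on $I^k$.
\end{lem}
\begin{proof}
On $(0,1]^k$, the last barycentric coordinate is positive, which gives the first statement.

Let $b_0<\dots<b_k$ be the vertices of $\tau$. The function $A$ vanishes at the barycenter of a face of $P$ if and only if it vanishes on that face. Hence there is an $i$ such that $A(b_l)>0$ exactly when $l\geq i$. Then $A(\beta_\tau(u))$ is $u_1\cdots u_i$ times a convex combination of $A(b_i),\dots,A(b_k)$ whose coefficients are polynomials in $u$. The same holds for $A'$, with an index $i'\leq i$. So the quotient is $u_{i'+1}\cdots u_i$ times a positive continuous function.
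\end{proof}

Applying this to the quotients $y_j=s_j/s_{j-1}$, we obtain:

\begin{cor}\label{cor:bary}
A map which is resolved on every simplex of $T$ is resolved on every simplex of the barycentric subdivision of $T$.
\end{cor}

Call a continuous function $g\geq 0$ on a cube {\bf lexicographic} if it has the same zeros as a model function.

\begin{lem}\label{lem:chain}
If $g$ is tidy on $I^m$, and the components of $u:I^k\to I^m$ are lexicographic, then $g\circ u$ is lexicographic.
\end{lem}
\begin{proof}
Since $\min(y_1,\psi)\leq y_1\leq\max(y_1,\psi')$, induction shows that the model functions on $I^k$ are totally ordered, from $0$ to $1$. So their zero sets are closed under finite unions and intersections. The zero set of $g\circ u$ is a union of intersections of zero sets of components of $u$.
\end{proof}

\section{Bands and Their Limit Curves}\label{sec:bands}

As in the usual proof of the triangulation theorem, we shall work between two graphs over a triangulated base. What must be added is control of the limits of $F$ along vertical segments.

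Throughout this section, $B$ is a compact definable set, $Y\subseteq\R^N$ and $\PP$ are as above, and $F:B\times\R\to Y$ is definable.

\begin{defn}
A {\bf band} is a pair $a\leq b$ of continuous definable functions on $B$ such that $F$ is continuous on $\{(x,w)\mid a(x)<w\leq b(x)\}$ and maps each vertical segment of this set into a single piece.
\end{defn}

Fix a band, and put $d=b-a$ and $c_x(w)=(w-a(x),F(x,w))$. For $a(x)<w\leq b(x)$, let $\ell(x,w)$ be the length of $c_x$ over $[w,b(x)]$, measured in the $\ell^1$ norm.

There is a $q$ such that each vertical segment splits into at most $q$ intervals on which all coordinates of $c_x$ are monotone. Therefore
$$\ell(x,w)=\max\Big\{\sum_{i=1}^q\|c_x(w_i)-c_x(w_{i-1})\|_1\ \Big|\ w=w_0\leq\dots\leq w_q=b(x)\Big\}.$$
This shows that $\ell$ is definable, continuous, and bounded by some $C>0$. It is strictly decreasing in $w$. Let $\Lambda(x)$ be its limit as $w$ decreases to $a(x)$.

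Parametrize $c_x$ by length, from the top down: define $\gamma_x=(H_x,G_x):[0,C]\to\R\times Y$ by $\gamma_x(\ell(x,w))=c_x(w)$, extended continuously so as to be constant on $[\Lambda(x),C]$. If $d(x)=0$, put $\Lambda(x)=0$ and $\gamma_x\equiv(0,F(x,b(x)))$. Each $\gamma_x$ is $1$-Lipschitz. The height $H_x$ decreases strictly from $d(x)$ to $0$ on $[0,\Lambda(x)]$.

The curve $\gamma_x$ need not depend continuously on $x$. However, a limit curve can differ from it only by having an extra tail at height zero.

\begin{lem}\label{lem:tail}
Suppose that $x_n\to x$, that $\gamma_{x_n}\to\gamma$ uniformly, and that $\Lambda(x_n)\to\Lambda^*$. Then $\Lambda^*\geq\Lambda(x)$, and, if $d(x)>0$, then $\gamma=\gamma_x$ on $[0,\Lambda(x)]$. Moreover, $H_x(\lambda)$ is a continuous function of $(x,\lambda)$.
\end{lem}
\begin{proof}
If $a(x)<w<b(x)$, then $\ell(x_n,w)\to\ell(x,w)$ and $c_{x_n}(w)\to c_x(w)$. This gives the first two statements. The first component of $\gamma$ is non-negative and non-increasing, and starts at $d(x)$. So it equals $H_x$ on all of $[0,C]$, whether or not $d(x)>0$. The last statement now follows from the Arzel\`a--Ascoli theorem.
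\end{proof}

To organize the tails, we recall the theorem of Lion and Speissegger \cite{LS} on Hausdorff limits (see also \cite{KPV}).

\begin{thm}\label{thm:LS}
Every bounded definable family of non-empty compact sets is contained in a definable family of compact sets which is parametrized by a compact definable set and is continuous for the Hausdorff metric.
\end{thm}

Apply this to the graphs of the $\gamma_x$. Choose a parameter for each $x$ definably, and append $\Lambda(x)$ to it. We obtain a definable map $E:B\to\Xi$, where $\Xi$ is the (compact) closure of the image. Each $\xi\in\Xi$ carries a curve $\gamma_\xi=(H_\xi,G_\xi)$ and a number $\Lambda_\xi$. These are definable and continuous in $\xi$, and they equal $\gamma_x$ and $\Lambda(x)$ when $\xi=E(x)$. The pairs $(\gamma_\xi,\Lambda_\xi)$ are exactly the limits of pairs $(\gamma_x,\Lambda(x))$.

Partition $\Xi$ according to whether $H_\xi(0)=0$, whether $\Lambda_\xi=0$, and which pieces contain $G_\xi(0)$, $G_\xi(\Lambda_\xi/2)$, and $G_\xi(\Lambda_\xi)$.

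\begin{defn}
A triangulation of $B$ is {\bf adapted} to the band if it resolves $E$. A {\bf break} of $\xi$ is a point of $(0,\Lambda_\xi)$ near which the piece containing $G_\xi(\lambda)$ is not constant. The band is {\bf clean} if no $\xi\in\Xi$ has a break.
\end{defn}

Each $\xi$ has finitely many breaks, and the points $E(x)$ have none.

Given an adapted triangulation, we identify $B$ with $|T|$. Let $\sigma$ be an $m$-simplex. On $\sigma_j\cap\{s_j>0\}$, the continuous function $d$ is either positive or identically zero. Hence there is an index $e\leq m+1$ such that, on $\sigma$,
$$d>0\quad\text{if and only if}\quad s_e>0.$$
For $y\in I^m$, let $L_j(y)$ and $G_j(y,\cdot)$ denote $\Lambda_\xi$ and $G_\xi$ at $\xi=E_{\sigma_j}(y_1,\dots,y_j)$. These are continuous, and $L_j=0$ for $j<e$.

\begin{lem}\label{lem:faces}
Suppose that $j<k\leq m$ and $y_{j+1}=0$. Then:
\begin{enumerate}
\item $L_k(y)\geq L_j(y)$;
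\item if $j\geq e$, then $G_k(y,\cdot)=G_j(y,\cdot)$ on $[0,L_j(y)]$;
\item $H_{\beta(y)}$ vanishes on $[L_j(y),C]$.
\end{enumerate}
\end{lem}
\begin{proof}
By continuity, we may assume that $y_1,\dots,y_j>0$. Then $L_j(y)=\Lambda(x)$ and $G_j(y,\cdot)=G_x$, where $x=\beta(y)$. This gives Item 3. For Items 1 and 2, approach $(y_1,\dots,y_k)$ from within $(0,1]^k$, and apply Lemma \ref{lem:tail}.
\end{proof}

The next proposition cuts all of the limit curves at their breaks. Although the breaks lie in the tails, this can be done with continuous graphs.

\begin{prop}\label{prop:clean}
Suppose that the band has an adapted triangulation. Then there are continuous definable functions $a=a_0\leq a_1\leq\dots\leq a_r=b$ such that each band $(a_{p-1},a_p)$ is clean.
\end{prop}
\begin{proof}
Fix an $m$-simplex $\sigma$ and an index $k$ with $e\leq k\leq m$, and write $y'=(y_1,\dots,y_k)$. Let $W\subseteq I^k\times\R$ be the set of $(y',\lambda)$ such that $\lambda$ is a break of $E_{\sigma_k}(y')$, and such that $\lambda\geq L_i(y')$ whenever $i<k$ and $y_{i+1}=0$. The fibers of $W$ are finite. So $W$ is a finite union of graphs of continuous definable functions $\nu_0:D\to\R$, where each $D$ is a cell contained in a single $Q_J\subseteq I^k$. Here $J\neq\emptyset$, since the points $E(x)$ have no breaks.

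For each such graph, choose a definable open set $U\subseteq I^k$ in which $D$ is closed, and on which $y_i>0$ for all $i\notin J$. Extend $\nu_0$ to a continuous definable function $U\to[0,C]$, and put
$$\nu=\max\big(\nu_0,\ \max_{i+1\in J}L_i\big).$$
Then $\nu=\nu_0$ on $D$. Define a continuous function on $I^m$ by
$$\omega(y)=\min\Big(H_{\beta(y)}\big(\nu(y')\big),\ \dist(y',I^k-U)\Big)$$
if $y'\in U$, and by $\omega(y)=0$ otherwise. (The distance to the empty set is taken to be $1$.)

If $y'\in U$ and $y_{i+1}=0$ for some $i<k$, then $i+1\in J$ and $\nu\geq L_i$. By Item 3 of Lemma \ref{lem:faces},
$$H_{\beta(y)}\big(\nu(y')\big)=0.\leqno{(\dagger)}$$
Thus $\omega(y)=0$ whenever a coordinate of $y'$ vanishes. When none vanishes, $y'$ is determined by $\beta(y)$. So $\omega$ descends to a continuous definable function on $\sigma$, with $0\leq\omega\leq d$. Extend it to such a function on $B$. Let the $a_p$ be obtained by sorting, pointwise, the functions $a$, $b$, and all of the $a+\omega$.

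Consider a limit curve of the band $(a_{p-1},a_p)$, coming from a sequence $x_n$. Its $Y$-component at $x_n$ is, up to a shift of the parameter, the restriction of $G_{x_n}$ to an interval $[\alpha_n,\alpha_n']\subseteq[0,\Lambda(x_n)]$. After passing to a subsequence, these intervals converge to some $[\alpha,\alpha']$, and $x_n=\beta_\sigma(y^n)$ for a fixed $\sigma$, with $y^n\in(0,1)^m$ converging to some $y$. We must show that $E_\sigma(y)$ has no break $\lambda$ in $(\alpha,\alpha')$.

Suppose that it has one. Let $k$ be the least index such that $y_{k+1}=0$ and $\lambda<L_k(y)$; the index $m$ has these properties. Then $k\geq e$, and $(y',\lambda)\in W$ by Item 2 of Lemma \ref{lem:faces}. Take the functions $\nu$ and $\omega$ of the graph through this point. Since $y'\in D\subseteq U$ and $J\neq\emptyset$, $(\dagger)$ holds at $y$. Hence, for large $n$,
$$\omega(x_n)=H_{x_n}(\nu_n),\quad\text{where }\nu_n=\nu(y^n_1,\dots,y^n_k)\to\lambda.$$
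But then $\alpha_n<\nu_n<\alpha_n'$ for large $n$, and so $a_{p-1}<a+\omega<a_p$ at $x_n$. This contradicts the choice of the $a_p$.
\end{proof}

We now lift a triangulation to a clean band. Let $\tilde d$ be the piecewise affine function on $|T|$ which is $1$ at the vertices where $d>0$, and $0$ at the others. On $\sigma$, it equals $s_e$. The polyhedron $\Pi=\{(x,z)\mid 0\leq z\leq\tilde d(x)\}$ is a complex of convex polytopes. Over each $\sigma$, there are the graphs of $0$ and of $\tilde d$ and, if $e\leq m$, the {\bf prism} between them.

\begin{prop}\label{prop:lift}
Suppose that the band is clean and that the triangulation is adapted. Then there is a definable homeomorphism $\Psi:\Pi\to\{a(x)\leq w\leq b(x)\}$, preserving $x$ and increasing on vertical segments, such that $F\circ\Psi$ is resolved on each simplex of the barycentric subdivision of $\Pi$ whose last vertex is the barycenter of a prism.
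\end{prop}
\begin{proof}
Fix $\sigma$ with $e\leq m$. For $y\in I^m$ and $0<z\leq s_e$, put
$$M_i=\min_{i\leq k\leq m}\big(L_k(y)+Cy_{k+1}\big),\qquad \rho_i=\frac{s_i}{s_i+z},\qquad\zeta=\frac{s_e-z}{s_e},$$
and
$$\lambda(y,z)=\zeta\sum_{i=e}^m(\rho_i-\rho_{i+1})M_i.$$
Note that $M_e\leq\dots\leq M_m=L_m$ and that $\rho_e\geq\dots\geq\rho_{m+1}=0$.

We first check that these formulas agree along faces. Suppose that $y_{j+1}=0$, where $j\geq e$. Then $\rho_i=0$ for $i>j$. For $i\leq j$, Item 1 of Lemma \ref{lem:faces} allows us to omit the terms with $k>j$ from $M_i$; in particular,
$$M_j=L_j\quad\text{when }y_{j+1}=0.\leqno{(\ddagger)}$$
So we recover the formula for $\sigma_j$. Suppose instead that $y_{i+1}=1$. Then $\rho_i-\rho_{i+1}=0$, and the term $L_i+C$ may be omitted from every minimum. The remaining $L_k$ restrict to the corresponding functions of the facet which omits $v_i$, because they do so where no coordinate vanishes. So we recover the formula for that facet. It follows that the formulas descend to one continuous definable function $\lambda(x,z)$ on $\Pi\cap\{z>0\}$.

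Let $x\in\sigma^\circ$. The sum in the formula equals $\rho_eM_e+\sum_{i=e+1}^m\rho_i(M_i-M_{i-1})$. It is positive and non-increasing in $z$, and it tends to $\Lambda(x)$ as $z\to0$. Hence $\lambda(x,\cdot)$ is a decreasing homeomorphism from $(0,s_e]$ onto $[0,\Lambda(x))$. Put
$$\Psi(x,z)=\big(x,\ a(x)+H_x(\lambda(x,z))\big),\qquad\Psi(x,0)=(x,a(x)).$$
This is a bijection, and it is continuous where $z>0$ by Lemma \ref{lem:tail}. Continuity at $(x,0)$ follows from monotonicity in $z$ if $d(x)>0$, and from continuity of $d$ if $d(x)=0$. As $\Pi$ is compact, $\Psi$ is a homeomorphism.

\smallskip

Now take a simplex whose last vertex is the barycenter of the prism over $\sigma$. By Lemma \ref{lem:bary}, the functions $y_i$, $\rho_i$, $1-\rho_i$, and $\zeta$ extend to tidy functions on its cube. Therefore $\lambda$ and $F\circ\Psi=G_m(y,\lambda)$ extend continuously. The identities
$$\rho_{i+1}(1-\rho_i)=y_{i+1}\rho_i(1-\rho_{i+1})\quad\text{and}\quad\zeta=2-1/\rho_e$$
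persist on the closed cube, as does the inequality $\rho_e\geq1/2$.

Fix a set $Q_J$ in this cube. On it, $y$ remains in a single $Q_{J'}$. So, for each $i$, the vanishing of $L_i$ does not depend on the point of $Q_J$. Neither do the pieces containing the two endpoints of the curve $G_i$. Since the band is clean, the same is true of the piece containing $G_i(y,(0,L_i))$.

Let $j\geq e$ be the largest index such that $\rho_j>0$ on $Q_J$. The first identity gives $y_{j+1}=0$. By $(\ddagger)$, $\lambda\leq M_j=L_j$, and so $G_m(y,\lambda)=G_j(y,\lambda)$. If $\zeta=0$ or $L_j=0$, then $\lambda=0$ on $Q_J$, and we are done. Otherwise, $\lambda>0$. If $\rho_e<1$, then $0<\lambda<L_j$ on $Q_J$, and we are again done.

There remains the case $\rho_e=1$, in which $\zeta=1$. Let $i\leq j$ be the largest index such that $\rho_i=1$. The first identity gives $y_{i+1}=0$, so that $M_i=L_i$. Thus $\lambda$ is a convex combination of $L_i=M_i\leq\dots\leq M_j=L_j$, with positive weights on both ends. If $L_i=0$, then $0<\lambda<L_j$ on $Q_J$. If $L_i>0$, then at each point either $\lambda=L_i$ or $0<L_i<\lambda<L_j$. In both cases, $G_j(y,\lambda)$ lies in the same piece as $G_j(y,L_i)=G_i(y,L_i)$, and this piece does not depend on the point of $Q_J$.
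\end{proof}

\section{Resolving Definable Maps}\label{sec:resolve}

We can now remove the discontinuities of an arbitrary bounded definable map. The result may be regarded as a topological rectilinearization theorem.

\begin{thm}\label{thm:resolve}
Let $K\subseteq\R^n$ and $Y$ be compact definable sets, let $\PP$ be a finite definable partition of $Y$, and let $F:K\to Y$ be any definable map. Then some ordered triangulation of $K$ resolves $F$.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By taking products, the statement for one map implies the statement for finitely many.

Add an isolated point to $Y$, as a new piece, and let $F$ take this value on $\R^n-K$. It is enough to resolve $F$ on a box containing $K$, since $K$ will then correspond to a subcomplex.

By cell decomposition, there is a compact definable set $\Sigma\subseteq K$, of dimension less than $n$, off which $F$ is continuous and the piece containing $F$ is locally constant. By the good directions lemma (\cite{dries}, Chapter 7), after a linear change of coordinates, each vertical line meets $\Sigma$ in a finite set. Choose a box $B\times[-R,R]$ containing $K$.

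We claim that $\Sigma$ is covered by the graphs of finitely many continuous definable functions $B\to[-R,R]$. Indeed, triangulate $B$ so that $\Sigma$ is a union of graphs of continuous functions over each open simplex. At a boundary point of the simplex, the limit values of such a function form a connected subset of a finite set. So the function extends continuously to the closed simplex, and then to $B$.

Sort these functions, together with $\pm R$, and insert the average of each consecutive pair. The lower half of each resulting layer is a band, and so is the upper half once the vertical coordinate is reversed. By the inductive hypothesis and Proposition \ref{prop:clean}, we may subdivide them into clean bands. We obtain continuous definable functions
$$-R=a_0\leq a_1\leq\dots\leq a_r=R$$
such that each consecutive pair is a clean band, for one of the two vertical directions.

Use the inductive hypothesis once more, to find a triangulation of $B$ which is adapted to all of these bands and which resolves all of the maps $x\mapsto F(x,a_p(x))$. Stack the corresponding polyhedra $\Pi$ on top of one another over $|T|$, turning over those of the reversed bands. The result is a complex of convex polytopes, and the maps $\Psi$ of Proposition \ref{prop:lift} combine to give a homeomorphism from it onto the box.

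Take the barycentric subdivision. If the last vertex of a simplex is the barycenter of a prism, then $F$ is resolved on it by Proposition \ref{prop:lift}. Every other simplex lies in one of the graphs, and there $F$ is resolved by Corollary \ref{cor:bary}.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Theorem \ref{thm:resolve} makes a function tidy on each cube, so that its zero set is described by a monotone Boolean function. It remains to make this Boolean function lexicographic. To do so, we compare each coordinate with the first one.

\begin{thm}\label{thm:main}
Let $f_1,\dots,f_r\geq0$ be bounded definable functions on a compact definable set $K$. There is an ordered triangulation $\Phi$ of $K$ such that, for every $i$ and every $m$-simplex $\sigma$, the function $f_i\circ\Phi\circ\beta_\sigma$ extends from $(0,1]^m$ to a lexicographic function on $I^m$.
\end{thm}
\begin{proof}
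We use induction on $\dim K$, the case of dimension zero being trivial. By Theorem \ref{thm:resolve} and Corollary \ref{cor:bary}, we may assume that $K=|T|$, where $T$ is a barycentric subdivision, and that each $f_i$ extends to a tidy function on each cube.

Call the vertices of the unsubdivided complex {\it old}. Let $T_1$ be the subcomplex of simplices with no old vertex; its dimension is less than $\dim K$. Every other simplex is either an old vertex $v$, or a cone $v*\tau$ with $\tau\in T_1$ and with $v$ as its first vertex. The blow-up of such a cone is $(t,u)\mapsto(1-t)v+t\beta_\tau(u)$.

Write $c^+=\max(c,0)$, and define a continuous function on $I^2$ by
$$\theta_t(c)=t\min(c,\tfrac12)+(2-t)(c-\tfrac12)^+.$$
For $t>0$, $\theta_t$ is an increasing homeomorphism of $I$, and $\theta_1$ is the identity. Hence the map
$$(t,u_1,\dots,u_k)\mapsto\big(t,\theta_t(u_1),\dots,\theta_t(u_k)\big)$$
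descends to a homeomorphism of $v*\tau$. Since $\theta_t$ fixes $0$ and $1$, these homeomorphisms agree on common faces. Together with the identity on $|T_1|$ and on the old vertices, they define a definable homeomorphism $\Theta$ of $|T|$.

For each $\tau\in T_1$, regard the cube coordinates $u_j$ as functions on $\tau^\circ$. Apply the inductive hypothesis to $|T_1|$ and to all of the functions $1$, $u_j$, and $(u_j-\frac12)^+$ on the sets $\tau^\circ$, each extended by zero. Let $\Phi_1:|T_1'|\to|T_1|$ be the resulting triangulation. For each $l$-simplex $\tau'$ of $T_1'$, the image of $(0,1]^l$ lies in a single $\tau^\circ$. Moreover, $\Phi_1$ lifts to a continuous map $u$ from the cube of $\tau'$ to the cube of $\tau$, for which all of the $u_j$ and $(u_j-\frac12)^+$ are lexicographic.

In particular, the link of each old vertex $v$ corresponds to a subcomplex of $T_1'$. Form $T'$ by attaching to $T_1'$ the cones on these subcomplexes, each with $v$ as its first vertex. Extend $\Phi_1$ conically to a homeomorphism $|T'|\to|T|$, and let $\Phi$ be this extension followed by $\Theta$.

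On the cube of $v*\tau'$, the map $\Phi$ lifts to the continuous map with components $t$ and $\theta_t(u_j)$, all of which are positive on $(0,1]^{l+1}$. If $(u_j-\frac12)^+$ is identically zero, then $\theta_t(u_j)$ has the same zeros as $\min(t,u_j)$. Otherwise, $(u_j-\frac12)^+$ is positive on the open cube, so that $u_j\geq\frac12$ everywhere, and $\theta_t(u_j)$ has the same zeros as $\max(t,(u_j-\frac12)^+)$. In either case, it is lexicographic.

Thus, on every simplex of $T'$, the map $\Phi$ lifts to a map of cubes with lexicographic components. Lemma \ref{lem:chain} finishes the proof.
\end{proof}

This proves Item 1 of the Main Result. For the next two corollaries, fix a simplex $\sigma$, and let $\hat f$ and $\varphi$ be as in that item.

Recall the o-minimal form of the \L ojasiewicz inequality \cite{DM}. If $g,g'\geq0$ are continuous definable functions on a compact definable set, and $g'$ vanishes wherever $g$ does, then $g'\leq\kappa_0(g)$ for some definable homeomorphism $\kappa_0$ of $[0,\infty)$.

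\begin{cor}\label{cor:interlace}
There is a definable homeomorphism $\kappa_0$ of $[0,\infty)$ such that
$$\kappa_0^{-1}(\varphi)\leq\hat f\leq\kappa_0(\varphi).$$
Consequently, Item 2 of the Main Result holds.
\end{cor}
\begin{proof}
Apply the inequality in both directions, and take the maximum of the two homeomorphisms. Choose a definable homeomorphism $\kappa$ of $I$ which agrees with $\kappa_0$ near $0$, and put $\hat h(y)=(\kappa(y_1),\dots,\kappa(y_m))$. This map descends to a face-preserving homeomorphism $h$ of $\sigma$. As $\varphi$ is built from minima and maxima, $\varphi\circ\hat h=\kappa\circ\varphi$.

Let $\delta$ be small. If $\hat f(y)\geq\delta$, then $\varphi(y)\geq\kappa^{-1}(\delta)$, and so $\varphi(\hat h(y))\geq\delta$. If $\varphi(y)\geq\delta$, then $\varphi(\hat h(y))\geq\kappa_0(\delta)$, and so $\hat f(\hat h(y))\geq\delta$.
\end{proof}

\begin{rem}
In the subanalytic case, the classical \L ojasiewicz inequality gives $c\,\varphi^N\leq\hat f\leq c^{-1}\varphi^{1/N}$ for some $c,N>0$.
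\end{rem}

The following argument adapts the one by which Durfee \cite{durfee} proved the uniqueness of neighborhoods of algebraic sets.

\begin{cor}\label{cor:isotopy}
For each small $\delta>0$, there is a face-preserving homeomorphism of $I^m$ which carries $\{\hat f>\delta\}$ onto $\{\varphi>\delta\}$ and $\{\hat f=\delta\}$ onto $\{\varphi=\delta\}$. Thus, Item 3 of the Main Result holds.
\end{cor}
\begin{proof}
Let $\Gamma\subseteq\R^{m+2}$ be the graph of $(\hat f,\varphi)$. Take a definable $C^2$ Whitney stratification of $\Gamma$ compatible with the faces of the cube \cite{DM}. For $t\in\R$, let $g_t=(\cos^2t)\hat f+(\sin^2t)\varphi$; this is the restriction to $\Gamma$ of a linear function.

We claim that there is an $\epsilon>0$ such that no $g_t$ has a critical value in $(0,\epsilon)$ on any stratum. If not, curve selection gives a definable curve $p(r)$, $0<r\ll1$, in one stratum, and weights $\mu(r)\in I$, with two properties: $p(r)$ is a critical point of $(1-\mu(r))\hat f+\mu(r)\varphi$ on the stratum, and the critical value is positive and tends to $0$ as $r\to0$. Since $\hat f$ and $\varphi$ have the same zeros, both $\hat f\circ p$ and $\varphi\circ p$ are positive and tend to $0$. By o-minimality, both have positive derivative for small $r$. But criticality says that a convex combination of these derivatives vanishes. This proves the claim.

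Let $0<\delta<\epsilon$. Refine the product stratification of $\Gamma\times\R$ by the sign of $g_t-\delta$. By the claim, we obtain a Whitney stratification, for which the projection to $\R$ is a proper stratified submersion. Thom's first isotopy lemma \cite{mather} says that such a map is trivial, by a stratum-preserving homeomorphism. Compare the fibers over $t=0$ and $t=\pi/2$.
\end{proof}

Finally, we show that these homeomorphisms cannot in general be taken on the simplex itself, whichever triangulation is used.

\begin{exm}\label{exm:counter}
Let $K=\{x\in[-1,1]^2\times I\mid x_1x_2\geq0\}$; this is a union of two cubes along the segment $A=\{0\}^2\times I$. Put $f=2|x|$ on $A$, and
$$f(x)=|x|\left(1+\frac{|x_1|}{|x_1|+|x_2|}\right)$$
elsewhere. Then $f$ is semialgebraic and upper semi-continuous. We claim that every ordered triangulation of $K$ has a tetrahedron $\sigma$ such that, for all small $\delta$, no face-preserving homeomorphism of $\sigma$ carries $S^\sigma_\delta$ onto a member $V_\delta$ of a model family.

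Identify $K$ with $|T|$. The segment $A$ is the set of points where $K$ is not a topological manifold with boundary, and so it is a subcomplex. Hence the origin is a vertex, and an initial part of $A$ is an edge. At $(0,0,c)$, the limit values of $f$ from within the open tetrahedra fill the interval $[c,2c]$. So there is a tetrahedron $\sigma$ containing this edge for which the lower and upper limits of $f|_{\sigma^\circ}$ at $(0,0,c)$ satisfy
$$c\leq f_-(c)<f_+(c)\leq2c$$
for all small $c>0$. The functions $f_\pm$ are continuous for small $c$. Thus, for each small $\delta$, there is an interval of values $c$ with $f_-(c)<\delta<f_+(c)$. The closures of $S^\sigma_\delta$ and of $\sigma^\circ-S^\sigma_\delta$ therefore share a segment of an edge.

As $|x|\leq f\leq2|x|$, for small $\delta$ the first of these closures misses the origin, and the second misses the opposite facet. Suppose that $V_\delta$ has these two properties. Then $\varphi$ is not constant, so $\varphi(0)=0$, and the origin must be $v_0$. On the vertices of the cube, $\varphi$ must then be $0$ where $y_1=0$ and $1$ where $y_1=1$. Hence $\varphi=y_1$, and $V_\delta$ is the simplex with one vertex cut off by a plane. This plane meets each edge in at most one point, which proves the claim.

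A disjoint union with a simplex gives such an example in every higher dimension.
\end{exm}

\section{Comments and Questions}\label{sec:comments}

If $\varphi\neq0$ and $0<\delta<1$, the set $\{\varphi>\delta\}$ is a union of boxes, each containing $(\delta,1]^m$. So, by Corollary \ref{cor:isotopy}, the part of $\{f>\delta\}$ in each open simplex is either empty or an open cell whose closure in the cube is a closed ball. Its closure in the simplex is obtained by collapsing the fibers of $\beta$, and we have not controlled the way in which this ball meets those fibers. Thus, we leave open the following part of the conjecture of \cite{BGV}.

\begin{ques}
Can the triangulation in the Main Result be chosen so that these cells are also topologically regular in the closed simplices?
\end{ques}

In Example \ref{exm:counter}, the extra information on the closed simplex consists of the upper and lower limits of $f$ along an edge. This suggests:

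\begin{ques}
Is there, in each dimension, a longer but still finite list of models for which Item 3 holds on the closed simplex?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BGV} S. Basu, A. Gabrielov, and N. Vorobjov. Triangulations of monotone families I: two-dimensional families. {\it Proc. London Math. Soc.}, 111:1013--1051, 2015. arXiv:1402.0460.

\bibitem{coste} M. Coste. {\it An Introduction to O-minimal Geometry}. Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{dries} L. van den Dries. {\it Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. {\it Duke Math. J.}, 84:497--540, 1996.

\bibitem{durfee} A. Durfee. Neighborhoods of algebraic sets. {\it Trans. Amer. Math. Soc.}, 276:517--530, 1983.

\bibitem{GV} A. Gabrielov and N. Vorobjov. Approximation of definable sets by compact families, and upper bounds on homotopy and homology. {\it J. London Math. Soc.}, 80:35--54, 2009.

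\bibitem{hironaka} H. Hironaka. {\it Introduction to Real-Analytic Sets and Real-Analytic Maps}. Istituto Matematico ``L. Tonelli'', Pisa, 1973.

\bibitem{KPV} B. Kocel-Cynk, W. Paw\l ucki, and A. Valette. A short geometric proof that Hausdorff limits are definable in any o-minimal structure. {\it Adv. Geom.}, 14:49--58, 2014.

\bibitem{LS} J.-M. Lion and P. Speissegger. A geometric proof of the definability of Hausdorff limits. {\it Selecta Math.}, 10:377--390, 2004.

\bibitem{mather} J. Mather. Notes on topological stability. {\it Bull. Amer. Math. Soc.}, 49:475--506, 2012.

\bibitem{valette} G. Valette. Lipschitz triangulations. {\it Illinois J. Math.}, 49:953--979, 2005.

\end{thebibliography}
\end{document}
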